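\documentclass[10pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{prob}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ee}{\mathrm{e}}

\title{Small subhypergraphs of large minimum degree in linear hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1991, Erd\H{o}s, Faudree, Rousseau and Schelp asked how small a subgraph of minimum degree at least $r$ can always be found in an $n$-vertex graph of average degree $d$. For hypergraphs, the correct exponent of $d$ is known when $r=2$, and also when only the average degree of the subhypergraph is required to be large, but for $r\geq 3$ these results lose a power of $d$. We determine the exponent for linear hypergraphs. For all $k,r\geq 3$, every linear $k$-uniform hypergraph with $n$ vertices and large average degree $d$ has a subhypergraph of minimum degree at least $r$ on at most $n\,d^{-r/((k-1)r-k)+o(1)}\log n$ vertices. Random hypergraphs show that the exponent is best possible.

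The proof grows the subhypergraph by a random process which repeatedly attaches balanced trees to the vertices whose degree is still too small.
\end{abstract}

\section{Introduction}

A graph with many edges has a short cycle, and the Moore bound (see Alon, Hoory and Linial~\cite{AHL}) says how short. Much work in extremal combinatorics concerns versions of this fact in which the cycle is replaced by a denser structure, or the graph by a hypergraph. A shortest cycle is the same thing as a smallest subgraph of minimum degree at least $2$. In 1991, Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} asked what happens when $2$ is replaced by a larger integer $r$. Their question applies without change to $k$-uniform hypergraphs, which we call $k$-graphs.

\begin{prob}[Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS} for $k=2$]\label{prob}
What is the least $u$ such that every $n$-vertex $k$-graph with average degree at least $d$ has a non-empty subhypergraph of minimum degree at least $r$ on at most $u$ vertices?
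\end{prob}

A first moment calculation in a random $k$-graph suggests that the answer is about $n\,d^{-r/((k-1)r-k)}$. For graphs, this was conjectured by Janzer, Sudakov and Tomon~\cite{JSTsmall}. Hunter, Janzer, Janzer and Sudakov~\cite{HJJS} recently proved it up to a polylogarithmic factor for even $r$. For odd $r$, they proved that $n^{2-2/r+\eps}$ edges force such a subgraph of bounded order. For hypergraphs, the case $r=2$ follows, up to a logarithmic factor, from Feige's conjecture on even covers~\cite{Feige}. That conjecture was proved up to polylogarithmic factors by Guruswami, Kothari and Manohar~\cite{GKM}, and in full in~\cite{BKNPW,SH}.

For hypergraphs and $r\geq 3$, the closest result we know concerns average degree. Extending the theorem of~\cite{JSTsmall}, which settled a conjecture of Feige and Wagner~\cite{FW}, Kuang and Wang~\cite{KW} obtained the exponent $s/((k-1)s-k)$ for subhypergraphs of average degree at least $s$, where $s>k/(k-1)$. One can pass from average degree to minimum degree by deleting vertices of small degree, but this needs $s$ to be about $k(r-1)$. It therefore leads only to the exponent $(r-1)/((k-1)(r-1)-1)$, which is smaller than the predicted one for all $k,r\geq 3$.

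We prove that the predicted exponent is correct for all $k,r\geq 3$ when the hypergraph is \emph{linear}, that is, when any two of its edges share at most one vertex.

\begin{theorem}\label{thm:main}
For all $k,r\geq 3$ and $\eps>0$, there is some $d_0$ such that the following holds for $d\geq d_0$. Every linear $k$-graph with $n$ vertices and average degree at least $d$ has a non-empty subhypergraph of minimum degree at least $r$ on at most
\[
n\,d^{-\frac{r}{(k-1)r-k}+\eps}\log n
\]
vertices.
\end{theorem}

For example, every Steiner triple system on $n$ points contains a subhypergraph of minimum degree at least $3$ on $n^{o(1)}$ points, whereas the route through average degree gives $n^{1/3+o(1)}$. The proof uses linearity in an essential way, and we do not settle Problem~\ref{prob} for arbitrary hypergraphs.

\medskip\noindent
\textbf{Lower bounds and related results.}
A linear $k$-graph has average degree less than $n$. The following standard construction shows that Theorem~\ref{thm:main} is tight up to the factor $d^{\eps}\log n$ for all $d$ up to a constant multiple of $n$.

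\begin{prop}\label{prop:lower}
For all $k,r\geq 3$, there is some $c>0$ such that, whenever $1\leq d\leq cn$, there is a linear $k$-graph with $n$ vertices and average degree at least $d$ in which every non-empty subhypergraph of minimum degree at least $r$ has more than $c\,n\,d^{-r/((k-1)r-k)}$ vertices.
\end{prop}

Subhypergraphs of linear hypergraphs with prescribed degrees were studied by Dellamonica, Haxell, \L uczak, Mubayi, Nagle, Person, R\"odl, Schacht and Verstra\"ete~\cite{DHL}, and by Janzer, Sudakov and Tomon~\cite{JSTreg}. Those papers look for even or regular subhypergraphs, and their results on small subhypergraphs concern the even case.

\medskip\noindent
\textbf{Organisation.}
Section~\ref{sec:sketch} sketches the proof. Section~\ref{sec:tools} states the key lemma and proves the other tools. The random process behind the key lemma is analysed in Section~\ref{sec:process}, and Theorem~\ref{thm:main} is deduced in Section~\ref{sec:main}. One estimate used in Section~\ref{sec:process} is proved afterwards, in Section~\ref{sec:overlap}. Section~\ref{sec:concluding} has some remarks, and the appendix proves Proposition~\ref{prop:lower}.

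\medskip\noindent
\textbf{Notation.}
We write $v(H)$ and $e(H)$ for the numbers of vertices and edges of $H$, and $d_H(v)$ for the degree of a vertex $v$. A subhypergraph is identified with its edge set, so it has no isolated vertices. A \emph{tree} is a $k$-graph built from a single vertex by repeatedly adding an edge with exactly one old vertex. A tree with $f$ edges has $(k-1)f+1$ vertices. An \emph{embedding} is an injective map which takes edges to edges. Logarithms are natural. Throughout, $k,r\geq 3$ are fixed and
\[
\kappa_0=k-1-\frac kr .
\]
Note that $\kappa_0\geq 1$, and that the exponent in Theorem~\ref{thm:main} is $-1/\kappa_0+\eps$.

\section{Proof sketch}\label{sec:sketch}

\subsection{A simplified problem: adding one vertex at a time}

Take $k=3$ and $r=6$, so that $1/\kappa_0=2/3$, and suppose that $G$ is $d$-regular. Suppose also that we are content with a subhypergraph in which most vertices have degree at least $6$. As we build it, we think of a vertex which needs $j$ more edges as having $j$ open \emph{slots}.

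Start with a random set of $\rho n$ vertices, each with one slot. Look for a new vertex with two edges whose four other vertices all have an open slot. Adding these two edges fills four slots and creates four slots at the new vertex, so the number of open slots does not change. There are about $nd^2\rho^4$ such configurations, which is much more than $\rho n$ when $\rho$ is slightly above $d^{-2/3}$. If the open slots remain randomly distributed, we can therefore continue until we have used $\ell\rho n$ vertices, for any fixed $\ell$. At that point only an $O(1/\ell)$ proportion of them have degree less than $6$.

\subsection{The full problem: balanced trees and exceptional vertices}

In general, each new vertex should bring $r/k$ edges on average. When $r/k$ is not an integer, a vertex with $\lfloor r/k\rfloor$ edges creates too many slots, while vertices with $\lceil r/k\rceil$ available edges are too rare. We instead add a long tree, with roots at open slots, in which the new vertices are spread as evenly as possible. This is a hypergraph version of the balanced rooted trees of Bukh and Conlon~\cite{BC}.

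The main work is to show that the open slots do remain randomly distributed. We add the trees in small random batches, as in the R\"odl nibble~\cite{Rodl}, and record with each slot the whole tree of earlier choices which created it. We show that slots with disjoint histories are open almost independently. For this we have to bound the contribution of overlapping histories, which is where linearity and the balance of the tree are used.

It remains to deal with the few vertices of small degree. Here we follow the strategy of Hunter, Janzer, Janzer and Sudakov~\cite{HJJS}: sampling turns one approximate solution into many, and several with the same exceptional set are then combined. They combine them using the sunflower lemma. We use a direct argument instead, in the style of the spread families of Alweiss, Lovett, Wu and Zhang~\cite{ALWZ}.

\subsection{Detailed outline}

\begin{enumerate}[(a),itemsep=0.5mm]
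\item Split the vertices of $G$ so that it becomes nearly regular (Lemma~\ref{lem:split}).
\item Keep each edge with a small probability, and run the process in what remains. This gives a small subhypergraph with few vertices of degree less than $r$ (Lemma~\ref{lem:key}).
\item Deduce that $G$ has many such subhypergraphs, and hence many with the same exceptional set.
\item Remove some common edges from these, and take the union of $O(\log n)$ of them (Lemma~\ref{lem:combine}).
\end{enumerate}

\section{Key lemmas and tools}\label{sec:tools}

\subsection{Few vertices of small degree}

The following key lemma is proved in Section~\ref{sec:process}.

\begin{lemma}\label{lem:key}
For all $\kappa>\kappa_0$ and $\mu>0$, there are $\eta\in(0,1/2)$ and $K$ such that the following holds for every sufficiently large integer $d$, with $\rho=d^{-1/\kappa}$. Let $G$ be a linear $k$-graph with $n$ vertices, maximum degree at most $d$ and average degree at least $(1-\eta)d$. Then $G$ has a subhypergraph $H$ with $v(H)\geq \rho n$ and $e(H)\leq K\rho n$ in which at most $\mu v(H)$ vertices have degree less than $r$.
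\end{lemma}

\subsection{Removing the exceptional vertices}

\begin{lemma}\label{lem:combine}
Let $G$ be an $n$-vertex $k$-graph, let $h\geq 1$, and let $U\subset V(G)$ with $|U|\leq kh$. Let $\cF$ be a family of subhypergraphs of $G$, each with $h$ edges, such that $d_H(v)\geq r$ for all $H\in\cF$ and $v\in V(H)\setminus U$. If $|\cF|>(4^{k+1}r)^h$, then $G$ has a non-empty subhypergraph of minimum degree at least $r$ with at most $rh\lceil 4\log(2rn)\rceil$ edges.
\end{lemma}

\begin{proof}
For $J\subset E(G)$ and $W\subset U\cup V(J)$, let $\cF(J,W)$ consist of those $H\in\cF$ such that $J\subset H$ and no edge of $H\setminus J$ meets $W$. Choose $J$ and $W$ to maximise
\[
|\cF(J,W)|\cdot(4r)^{|J|}\cdot 2^{|W|}.
\]
The maximum is at least $|\cF|$, so $\cF(J,W)$ is non-empty, $|J|\leq h$ and $|W|\leq 2kh$. The bound on $|\cF|$ then gives $|\cF(J,W)|\geq 2$, and hence $|J|<h$. Let $W'=(U\cup V(J))\setminus W$, and let $H$ be a uniformly random member of $\cF(J,W)$. By maximality,
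\begin{itemize}[itemsep=0mm]
\item each edge outside $J$ lies in $H$ with probability at most $1/(4r)$, and
\item each vertex of $W'$ lies in an edge of $H\setminus J$ with probability at least $1/2$.
\end{itemize}
Let $M=\lceil 4\log(2rn)\rceil$. Take independent copies $H_1,\dots,H_{rM}$ of $H$, and let $H^*=\bigcup_j(H_j\setminus J)$, which is non-empty. No vertex of $W$ lies in $H^*$. A vertex of $H^*$ outside $U\cup V(J)$ has at least $r$ edges in some $H_j$, and none of these is in $J$.

Finally, let $v\in W'$ and reveal the $H_j$ in turn. While fewer than $r$ edges of $H^*$ at $v$ have appeared, the next sample contains a new one with probability at least $1/2-r/(4r)=1/4$. Splitting the samples into $r$ blocks of size $M$, we get $\P(d_{H^*}(v)<r)\leq r(3/4)^M\leq 1/(2n)$. Thus $H^*$ has minimum degree at least $r$ with positive probability.
\end{proof}

\subsection{A balanced tree}

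\begin{lemma}\label{lem:tree}
Let $m$ be a positive multiple of $r$. There is a tree $\Gamma$ with $m$ edges, whose vertices are partitioned into a set $R$ of \emph{roots} and a set $I$ of \emph{inner vertices}, such that
\begin{enumerate}[\rm(i),itemsep=0mm]
\item $|R|\geq m$ and $|I|=km/r+1$,
\item every root has degree $1$ and every inner vertex has degree at most $r$, and
\item every subtree $F$ of $\Gamma$ with at least one edge has more than $\frac kr e(F)$ inner vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in[m]$, let $c_j=\lceil jk/r\rceil-\lceil (j-1)k/r\rceil$. Then $0\leq c_j\leq\lceil k/3\rceil\leq k-2$, and
\begin{equation}\label{eq:beatty}
c_i+\dots+c_j>(j-i+1)\frac kr-1\qquad\text{for all }i\leq j.
\end{equation}
Start with an inner vertex $y_0$. For $j=1,\dots,m$, add an edge $E_j$ consisting of $y_{j-1}$ and $k-1$ new vertices, of which $c_j$ are inner and the rest are roots. If $c_j\geq 1$, let $y_j$ be one of these $c_j$ inner vertices, and otherwise let $y_j=y_{j-1}$.

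Every edge has a root, and $\sum_j c_j=km/r$, so (i) holds. By~\eqref{eq:beatty}, a run of zeros in $(c_j)$ has length less than $r/k\leq r-2$. The degree of an inner vertex is at most $2$ more than the length of such a run, so (ii) holds.

For (iii), let $E_i$ and $E_j$ be the first and last edges of $F$. If $i<l<j$ and $c_l\geq 1$, then the edges before $E_l$ are disjoint from those after it, so $E_l\in F$. Hence $F$ contains $y_{i-1}$ and $c_i+\dots+c_j$ further inner vertices, and (iii) follows from~\eqref{eq:beatty}.
\end{proof}

\subsection{Regularisation}

We use two standard ways of making a hypergraph more regular.

\begin{lemma}\label{lem:split}
Let $G$ be a linear $k$-graph with $n$ vertices, and let $\Delta\geq 1$ be an integer.
\begin{enumerate}[\rm(i),itemsep=0mm]
\item There is a linear $k$-graph $G'$ with $e(G)$ edges, maximum degree at most $\Delta$ and at most $ke(G)/\Delta+n$ vertices such that the following holds. If $G'$ has a non-empty subhypergraph of minimum degree at least $r$ on at most $u$ vertices, then so does $G$.
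\item If $G$ has maximum degree at most $\Delta$, then it is contained in a finite $\Delta$-regular linear $k$-graph.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), replace each vertex $v$ by $\lceil d_G(v)/\Delta\rceil$ vertices, and share the edges at $v$ among them so that each receives at most $\Delta$. Merging these vertices again is a bijection on edges, and cannot decrease a degree.

For (ii), take $k$ disjoint copies of $G$ and, for each vertex of degree less than $\Delta$, add the edge consisting of its $k$ copies. The result is linear. Repeat this at most $\Delta$ times.
\end{proof}

\section{Finding a subhypergraph with few vertices of small degree}\label{sec:process}

In this section we prove Lemma~\ref{lem:key}. Fix $\kappa>\kappa_0$ and $\mu>0$, and set
\[
\ell=\lceil r(10+7/\mu)\rceil,\qquad \gamma=1/\ell,\qquad L=\ell^2,\qquad m=r\ell .
\]
Let $\Gamma$, $R$ and $I$ be given by Lemma~\ref{lem:tree}, and write $a=|R|$ and $b=|I|$. Since $a+b=(k-1)m+1$ and the degrees in $\Gamma$ sum to $km$, we have
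\begin{equation}\label{eq:ab}
a\geq r\ell,\qquad \frac ba\geq\frac1r\qquad\text{and}\qquad \sum_{y\in I}(r-d_\Gamma(y))=rb-(km-a)=a+r .
\end{equation}

Let $G^*$ be a $d$-regular linear $k$-graph, and let $\rho=d^{-1/\kappa}$. Here and in Section~\ref{sec:overlap}, asymptotic notation refers to $d\to\infty$ with the constants above fixed. A set is \emph{bounded} if its size is at most a constant independent of $d$ and $G^*$. All estimates are uniform over $G^*$ and over sets of size at most any given constant. Note that $\rho\to0$ and, as $\kappa>1$, that $\rho d\to\infty$.

Let $D=(k-1)!\,d$. We will often use the following fact.
\begin{enumerate}[label=(T),leftmargin=*]
\item\label{fact:T} Let $T$ be a fixed tree, let $y\in V(T)$ and $v\in V(G^*)$, and let $Z$ be a bounded set of vertices with $v\notin Z$. There are $(1+o(1))D^{e(T)}$ embeddings of $T$ into $G^*$ which map $y$ to $v$ and avoid $Z$.
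\end{enumerate}
Indeed, embed the edges one at a time, starting from $y$. By linearity, each vertex to be avoided rules out at most one of the $d$ choices for the next edge.

\subsection{The process}

Let $x_1=1$ and, for $i\in[L]$, let
\[
x_{i+1}=x_i\left(\ee^{-\gamma}+\gamma\cdot\frac{a+r}{a}\right)\qquad\text{and}\qquad p_i=\frac{\gamma}{aD^m(x_i\rho)^{a-1}} .
\]
We have $1\leq x_{i+1}/x_i\leq 1+\frac32\gamma^2$, so $1\leq x_i\leq 5$ for all $i\in[L+1]$. Also $p_i=\Theta(\rho^{\kappa m+1-a})=o(1)$, since $\kappa m+1-a>\kappa_0m+1-a=1$.

We first list everything that the process might add. These objects are called \emph{pieces}. Each piece $C$ has a \emph{round}, a \emph{support}, which is a tree in $G^*$ with vertex set denoted by $V(C)$, and some \emph{slots}, each located at a vertex. The round and support of a slot $\sigma$ are those of the piece which owns it, and we write $V(\sigma)$ accordingly. There are two kinds of piece.

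\begin{itemize}[leftmargin=*]
\item For each vertex $v$ there is a \emph{seed}. It has round $0$, support $\{v\}$, and one slot, located at $v$.
\item A \emph{candidate} of round $i\in[L]$ is a tuple $C=(i,\varphi,(\sigma_y)_{y\in R})$. Here $\varphi$ is an embedding of $\Gamma$ into $G^*$, and $\sigma_y$ is a slot of round less than $i$ located at $\varphi(y)$. We require the sets $V(\sigma_y)$ to be pairwise disjoint, with $V(\sigma_y)\cap\varphi(V(\Gamma))=\{\varphi(y)\}$ for each $y\in R$.

We say that $C$ \emph{uses} the slots $\sigma_y$. We call $\varphi(\Gamma)$ the \emph{top} of $C$, and $\varphi(I)$ the set of \emph{inner vertices} of $C$. The support of $C$ is the union of its top and the supports of the slots it uses. For each $y\in I$, the candidate $C$ owns $r-d_\Gamma(y)$ labelled slots located at $\varphi(y)$.
\end{itemize}

The \emph{history} of a piece consists of the piece itself and the histories of the owners of the slots it uses. The history of a slot is that of its owner.

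Now make each piece \emph{active} independently, with probability $\rho$ for a seed and $p_i$ for a candidate of round~$i$. A seed \emph{fires} if it is active. For $i=1,\dots,L+1$, a slot is \emph{open at time $i$} if its owner has fired in a round less than $i$, and no candidate using it has fired in a round less than $i$. A candidate of round $i$ \emph{fires} if it is active and all the slots it uses are open at time $i$. Several candidates which use the same slot may fire in the same round. Note that if a piece fires, then its whole history is active.

\subsection{Weights}

The \emph{weight} $w(C)$ of a piece or slot $C$ is the probability that its whole history is active. By induction on the round,
\begin{equation}\label{eq:weight}
w(C)=\Theta(\rho d^{-f}),\qquad\text{where $f$ is the number of edges in the support of $C$.}
\end{equation}
The \emph{shape} of a piece records its round and, for each $y\in R$ if it is a candidate, the label of $\sigma_y$ and the shape of its owner. There are $O(1)$ shapes. Each shape determines an abstract tree made of copies of $\Gamma$, and the pieces of that shape correspond to the embeddings of this tree. Hence, by~\eqref{eq:weight},
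\begin{enumerate}[label=(W),leftmargin=*]
\item\label{fact:W} the pieces whose support contains a given vertex have total weight $O(\rho)$, and those whose support contains a given edge have total weight $O(\rho/d)$.
\end{enumerate}

We next define the limiting probabilities for the process. Let $q(C)=1$ for a seed. For a slot $\sigma$ whose owner $C$ has round $j<i$, let $q_i(\sigma)=\ee^{-\gamma(i-1-j)}q(C)$. For a candidate $C=(i,\varphi,(\sigma_y))$, let $q(C)=\prod_{y\in R}q_i(\sigma_y)$. These numbers depend only on shapes and on $i$, so they are bounded away from $0$.

\begin{lemma}\label{lem:sums}
Let $Z$ be a bounded set of vertices and let $v\notin Z$. In each sum below, only pieces and slots whose support avoids $Z$ are included.
\begin{enumerate}[\rm(i),itemsep=0mm]
\item For $i\in[L+1]$, the sum of $w(\sigma)q_i(\sigma)$ over the slots of round less than $i$ located at $v$ is $(x_i+o(1))\rho$.
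\item For $i\in[L]$ and $y\in V(\Gamma)$, the sum of $w(C)q(C)$ over the candidates of round $i$ with $\varphi(y)=v$ is $(\gamma x_i/a+o(1))\rho$.
\item For $i\in[L]$ and a slot $\sigma$ of round less than $i$ with $V(\sigma)\cap Z=\emptyset$, the sum of $w(C)q(C)$ over the candidates of round $i$ which use $\sigma$ is $(\gamma+o(1))w(\sigma)q_i(\sigma)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is trivial for $i=1$. Suppose that it holds for some $i\in[L]$, for all $v$ and bounded $Z$. For (ii), choose $\varphi$ using~\ref{fact:T}, and then choose the $a$ slots one at a time using (i), each with support avoiding $Z$ and the other vertices chosen so far. This gives $(1+o(1))D^mp_i(x_i\rho)^a=(1+o(1))\gamma x_i\rho/a$.

For (iii), there are $a$ choices for the root at which $\sigma$ is used. The same argument then gives the factor $(1+o(1))aD^mp_i(x_i\rho)^{a-1}=\gamma+o(1)$.

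Finally, consider (i) for $i+1$. The slots of round less than $i$ contribute $(\ee^{-\gamma}x_i+o(1))\rho$. By (ii) and~\eqref{eq:ab}, those of round $i$ contribute $((a+r)\gamma x_i/a+o(1))\rho$. The total is $(x_{i+1}+o(1))\rho$.
\end{proof}

For a set $\cB$ of pieces, let $w_\cB(C)$ be the probability that the history of $C$ is active, given that all the pieces in $\cB$ are active. The following estimate is proved in Section~\ref{sec:overlap}.

\begin{lemma}\label{lem:overlap}
Let $\cB$ be a bounded set of pieces which contains the history of each of its members. Let $P$ be a bounded set of vertices containing $V(B)$ for all $B\in\cB$. Then the sum of $w_\cB(C)$ over all candidates $C\notin\cB$ with $V(C)\cap P\neq\emptyset$ is $O(1)$. The sum is $o(1)$ if we omit those $C$ for which $V(C)\cap P=V(B)$ for some $B\in\cB$ in the history of $C$.
\end{lemma}

If $C$ is omitted, then $V(C)\cap P$ lies in the support of a single slot used by $C$. Therefore the bound $o(1)$ applies to the candidates $C\notin\cB$ of either of the following types.
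\begin{enumerate}[label=(O\arabic*),leftmargin=*,itemsep=0mm]
\item\label{O1} An inner vertex of $C$, or an edge of the top of $C$, lies in $P$.
\item\label{O2} $C$ uses a slot $\sigma$ owned by a member of $\cB$, and $V(C)\cap P\neq V(\sigma)$.
\end{enumerate}

\subsection{Slots with disjoint supports are almost independent}

\begin{lemma}\label{lem:indep}
Let $i\in[L+1]$, and let $\Sigma$ be a bounded set of slots of round less than $i$ with pairwise disjoint supports. Then the probability that all the slots in $\Sigma$ are open at time $i$ is
\[
(1+o(1))\prod_{\sigma\in\Sigma}w(\sigma)q_i(\sigma).
\]
\end{lemma}

\begin{proof}
We use induction on $i$, proving the statement for all bounds on $|\Sigma|$ at once. The case $i=1$ is trivial. Assume the statement for some $i\in[L]$, and let $\Sigma$ be a set as in the statement for $i+1$.

Let $\Sigma_0$ consist of the slots in $\Sigma$ of round less than $i$, and let $C_1,\dots,C_g$ be the owners of the others. Let $\Sigma'$ consist of $\Sigma_0$ and the slots used by $C_1,\dots,C_g$. The slots in $\Sigma'$ have pairwise disjoint supports. Let $\cB$ be the union of their histories, let $P=\bigcup_{\sigma\in\Sigma'}V(\sigma)$, and let $\cE$ be the event that they are all open at time $i$. By induction, $\P(\cE)=(1+o(1))\prod_{\sigma\in\Sigma'}w(\sigma)q_i(\sigma)$. In particular,
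\begin{equation}\label{eq:const}
\P(\cE\mid \text{all pieces in $\cB$ are active})=\Omega(1).
\end{equation}

Call a candidate of round $i$ \emph{ready} if all the slots it uses are open at time $i$. Let $X$ be the number of ready candidates which use a slot in $\Sigma_0$. None of $C_1,\dots,C_g$ uses such a slot. Both $\cE$ and $X$ are determined by the rounds before $i$, so
\[
\P(\text{all slots in $\Sigma$ are open at time $i+1$})=\P(\cE)\cdot p_i^{\,g}\cdot\E\big[(1-p_i)^X\mid\cE\big].
\]
Let $\lambda=\gamma|\Sigma_0|$. By the definitions of $w$ and $q_{i+1}$, it is enough to show that the last expectation is $\ee^{-\lambda}+o(1)$. As $p_i=o(1)$, this will follow if $p_iX\to\lambda$ in probability, conditionally on $\cE$.

Call a candidate $C$ of round $i$ \emph{clean} if it uses a slot $\sigma\in\Sigma_0$ with $V(C)\cap P=V(\sigma)$. This slot is then unique, and we denote it by $\sigma(C)$. Let $X_0$ be the number of clean ready candidates. The other candidates counted by $X$ are of type~\ref{O2}. Hence, by~\eqref{eq:const} and Lemma~\ref{lem:overlap}, $\E[p_i(X-X_0)\mid\cE]=o(1)$.

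If $C$ is clean, then the slots in $\Sigma'$ and the $a-1$ other slots used by $C$ have pairwise disjoint supports. By induction,
\[
p_i\,\P(C\text{ is ready}\mid\cE)=(1+o(1))\,\psi(C),\qquad\text{where}\quad\psi(C)=\frac{w(C)q(C)}{w(\sigma(C))\,q_i(\sigma(C))} .
\]
Applying Lemma~\ref{lem:sums}(iii) to each $\sigma\in\Sigma_0$ with $Z=P\setminus V(\sigma)$ gives $\E[p_iX_0\mid\cE]=\lambda+o(1)$.

For the second moment, consider ordered pairs $(C,C')$ of clean candidates. Suppose first that
\begin{equation}\label{eq:goodpair}
V(C')\cap(P\cup V(C))=V(\sigma(C')).
\end{equation}
Then the distinct slots which lie in $\Sigma'$ or are used by $C$ or $C'$ have pairwise disjoint supports. By induction, the pair contributes $(1+o(1))\psi(C)\psi(C')$ to $\E[(p_iX_0)^2\mid\cE]$. Summing first over $C'$ and then over $C$, using Lemma~\ref{lem:sums}(iii) each time, shows that these pairs contribute $\lambda^2+o(1)$ in total.

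Now suppose that~\eqref{eq:goodpair} fails, which includes the case $C'=C$. Let $\cB'$ consist of $\cB$ and the histories of the slots used by $C$, and let $P'=P\cup V(C)$. By~\eqref{eq:const}, the pair contributes $O(w_\cB(C)w_{\cB'}(C'))$. The candidate $C'$ is not in $\cB'$, as it has round $i$, and it is of type~\ref{O2} with respect to $\cB'$ and $P'$. Thus, by Lemma~\ref{lem:overlap}, the sum of $w_{\cB'}(C')$ over these $C'$ is $o(1)$ for each $C$, while the sum of $w_\cB(C)$ over the clean $C$ is $O(1)$.

Hence $\E[(p_iX_0)^2\mid\cE]=\lambda^2+o(1)$, and Chebyshev's inequality completes the proof.
\end{proof}

In particular, each candidate $C$ fires with probability $(1+o(1))w(C)q(C)$.

\subsection{Proof of Lemma~\ref{lem:key}}

Let $G$ be as in the lemma, where $\eta$ will be chosen below. By Lemma~\ref{lem:split}(ii), $G$ is contained in a $d$-regular linear $k$-graph $G^*$. Run the process in $G^*$, and let $H$ consist of the edges of $G$ which lie in the top of a candidate that fired. Note that $n\geq(1-\eta)d$, so $\rho n\to\infty$.

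Let $v\in V(G)$, and let $N_v$ be the number of fired candidates which have $v$ as an inner vertex. By Lemmas~\ref{lem:sums}(ii) and~\ref{lem:indep}, and by~\eqref{eq:ab},
\begin{equation}\label{eq:Nv}
\E[N_v]=\sum_{i=1}^{L}b\Big(\frac{\gamma x_i}{a}+o(1)\Big)\rho\geq\Big(\frac{\ell}{r}-o(1)\Big)\rho .
\end{equation}
Say that two distinct candidates \emph{clash at $v$} if $v$ is an inner vertex of both, or if their tops share an edge containing $v$. Let $Y_v$ be the number of pairs of fired candidates which clash at $v$. We can name the members of such a pair $C$ and $C'$ so that $C'$ is not in the history of $C$. If $\cB$ is the history of $C$ and $P=V(C)$, then $C'$ is of type~\ref{O1}. Thus Lemma~\ref{lem:overlap} and~\ref{fact:W} give
\begin{equation}\label{eq:Yv}
\E[Y_v]=o(\rho).
\end{equation}

Call $v$ \emph{exceptional} if the seed at $v$ is active, if a slot at $v$ is open at time $L+1$, if $Y_v>0$, or if $v$ is in an edge of $E(G^*)\setminus E(G)$ which lies in the top of a fired candidate.

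\medskip\noindent
\textbf{Claim.} \emph{If $v\in V(G)$ lies in the top of a fired candidate and is not exceptional, then $d_H(v)\geq r$.}

\medskip\noindent
If $v$ is the image of a root, then the owner of the slot used there has fired, and it is not a seed. So in any case $v=\varphi(y)$ for some $y\in I$ and some fired candidate $C$ with embedding $\varphi$. The top of $C$ has $d_\Gamma(y)$ edges at $v$. Each of the $r-d_\Gamma(y)$ slots of $C$ at $v$ is used by a fired candidate, whose top has an edge at $v$. These candidates are distinct from $C$ and from each other, since the slots used by one candidate are located at distinct vertices. We have found $r$ edges at $v$. As $v$ is not exceptional, they are distinct and belong to $G$. This proves the claim.

\medskip
By Lemmas~\ref{lem:sums}(i) and~\ref{lem:indep}, the expected number of slots at $v$ which are open at time $L+1$ is at most $(5+o(1))\rho$. With~\eqref{eq:Yv} and~\ref{fact:W}, this gives
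\[
\P(v\text{ is exceptional})\leq(6+o(1))\rho+O(\rho/d)\cdot(d-d_G(v)).
\]
The implied constant does not depend on $\eta$, and $\sum_{v\in V(G)}(d-d_G(v))\leq\eta nd$. We can therefore fix $\eta$ so that, for large $d$, the number $S$ of exceptional vertices satisfies $\E[S]\leq7\rho n$.

Let $A$ be the number of $v\in V(G)$ with $N_v\geq1$. The indicator of $N_v\geq 1$ is at least $N_v-\binom{N_v}{2}\geq N_v-Y_v$. Hence~\eqref{eq:Nv} and~\eqref{eq:Yv} give $\E[A]\geq(\ell/r-1)\rho n$. Setting $\Phi=A-(1+1/\mu)S$, the choice of $\ell$ gives
\[
\E[\Phi]\geq2\rho n .
\]

Let $Y$ be the number of fired candidates whose top meets $V(G)$, so that $\Phi\leq bY$ and $e(H)\leq mY$. We claim that $\E[Y^2]=O((\rho n)^2)$. By~\ref{fact:W}, the candidates whose top meets $V(G)$ have total weight $O(\rho n)$. Fix one of them, $C$, and let $\cB$ be its history. Sum $w_\cB(C')$ over all such candidates $C'$. Those in $\cB$ contribute $O(1)$, the others whose support meets $V(C)$ contribute $O(1)$ by Lemma~\ref{lem:overlap}, and the rest contribute $O(\rho n)$. The bound on $\E[Y^2]$ follows.

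Thus, for a large enough constant $K'$,
\[
\E\big[\Phi\cdot\mathbf 1_{Y>K'\rho n}\big]\leq \frac{b\,\E[Y^2]}{K'\rho n}\leq\rho n .
\]
There is therefore an outcome with $Y\leq K'\rho n$ and $\Phi\geq\rho n$. In this outcome, the claim shows that $v(H)\geq A-S\geq\rho n+S/\mu$, and that at most $S\leq\mu v(H)$ vertices of $H$ have degree less than $r$. The lemma follows with $K=mK'$. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Choose $\delta\in(0,1/2)$ and $\kappa>\kappa_0$ such that $(1-\delta)/\kappa>1/\kappa_0-\eps/2$. Let $\mu=\delta/(2k)$, and take $\eta$ and $K$ from Lemma~\ref{lem:key}. Let $d$ be large, and let $G$ be as in the theorem. By deleting edges, we may assume that $nd\leq ke(G)<nd+k$.

\medskip\noindent
\textbf{Making the hypergraph nearly regular.}
Let $\Delta=\lfloor\eta d/4\rfloor$, and let $G'$ be given by Lemma~\ref{lem:split}(i), with $n'$ vertices. Then
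\[
\frac{4n}{\eta}\leq \frac{ke(G)}{\Delta}\leq n'\leq\frac{ke(G)}{\Delta}+n=O(n).
\]
In particular, $ke(G')\geq(n'-n)\Delta\geq(1-\eta/4)n'\Delta$. It is enough to find the required subhypergraph in $G'$.

\medskip\noindent
\textbf{Finding many approximate solutions.}
Let $\theta=\Delta^{-\delta}$, let $d'=\lceil(1+\eta/4)\theta\Delta\rceil$, and let $\rho=(d')^{-1/\kappa}$. Let $\cH$ be the family of subhypergraphs $H$ of $G'$ with $v(H)\geq\rho n'$ and $e(H)\leq K\rho n'$ in which at most $\mu v(H)$ vertices have degree less than $r$.

Keep each edge of $G'$ independently with probability $\theta$. Then delete all edges at vertices whose degree exceeds $d'$. By Chebyshev's inequality, a given edge is kept and then deleted with probability $o(\theta)$, and $(1+o(1))\theta e(G')$ edges are kept with probability $1-o(1)$. So, with probability at least $1/2$, what remains has maximum degree at most $d'$ and average degree at least $(1-\eta)d'$ on the vertex set of $G'$. In that case it contains a member of $\cH$, by Lemma~\ref{lem:key}. The union bound now gives
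\[
\sum_{H\in\cH}\theta^{e(H)}\geq\frac12 .
\]
As $\sum_{h\geq1}4^{-h}<1/2$, there is some $h\geq 1$ for which $\cH$ has at least $(4\theta)^{-h}$ members with exactly $h$ edges. Note that $\rho n'\leq kh$ and $h\leq K\rho n'$.

\medskip\noindent
\textbf{Combining them.}
In each of these members, the vertices of degree less than $r$ form a set of size at most $\mu kh$. Since $\rho^{-1}\leq\Delta$, the number of such sets is at most
\[
\Big(\frac{\ee n'}{\mu kh}\Big)^{\mu kh}\leq\Big(\frac{\ee}{\mu\rho}\Big)^{\mu kh}\leq\big(O(\Delta^{\delta/2})\big)^{h}.
\]
Hence some set $U$ is the set of vertices of degree less than $r$ in at least $(\Omega(\Delta^{\delta/2}))^h$ of them. For large $d$, this number exceeds $(4^{k+1}r)^h$. By Lemma~\ref{lem:combine}, $G'$ has a non-empty subhypergraph of minimum degree at least $r$ whose number of vertices is
\[
O(h\log n')=O\big(n\,d^{-(1-\delta)/\kappa}\log n\big).
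\]
For large $d$, this is at most $n\,d^{-1/\kappa_0+\eps}\log n$. \qed

\section{Overlapping histories}\label{sec:overlap}

It remains to prove Lemma~\ref{lem:overlap}. The idea is that each piece of $\cB$ in the history of $C$ increases $w_\cB(C)$, but also reduces the number of ways to embed the support of $C$. We compare these two effects one component at a time.

\begin{proof}[Proof of Lemma~\ref{lem:overlap}]
Fix the shape of $C$, and let $T$ be the corresponding abstract tree. Fix also the non-empty set $Q\subset V(T)$ of vertices which are mapped into $P$, their images, and which members of the history of $C$ belong to $\cB$. There are $O(1)$ ways to make these choices, so it suffices to bound the sum for each of them.

\medskip\noindent
\emph{The weight of one candidate.}
Let $B_1,\dots,B_j$ be the pieces of $\cB$ in the history of $C$ which are not in the history of another such piece. Their supports correspond to vertex-disjoint subtrees $T_1,\dots,T_j$ of $T$, all of whose vertices lie in $Q$. Each $T_h$ meets the other edges of $T$ in exactly one vertex $t_h$, the location of the slot of $B_h$ that is used. By~\eqref{eq:weight},
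\begin{equation}\label{eq:condweight}
w_\cB(C)=\frac{w(C)}{w(B_1)\cdots w(B_j)}=O\Big(\rho^{1-j}\,d^{-e(T)+\sum_h e(T_h)}\Big).
\end{equation}
The edges of $T$ outside $T_1,\dots,T_j$ are partitioned into copies of $\Gamma$, one for each candidate in the history of $C$ which is not in $\cB$. Call these copies \emph{free}. By the definition of a candidate, different free copies have disjoint sets of inner vertices, and no $t_h$ is an inner vertex of a free copy.

\medskip\noindent
\emph{The number of candidates.}
Start with the vertex set $Q$ and no edges. While some edge of $T$ which has not been added contains two vertices of the current set, add it together with its vertices. Let $F$ be the resulting forest, and let $F_1,\dots,F_c$ be its components, some of which may be single vertices. By linearity, there are $O(1)$ possibilities for the embedding on $F$. Each $T_h$ lies in a component of $F$, and each edge of $T$ outside $F$ contains at most one vertex of $F$.

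Embed the remaining edges of $T$ in order of their distance from $F_1$. Each has $O(d)$ possible images. For each $g\geq2$, the last edge on the path from $F_1$ to $F_g$ has two vertices embedded already when its turn comes, so it has only $O(1)$ possible images. These $c-1$ edges are distinct, as each contains just one vertex of $F$. The number of candidates is therefore
\begin{equation}\label{eq:count}
O\big(d^{\,e(T)-e(F)-(c-1)}\big).
\end{equation}

\medskip\noindent
\emph{Comparing the two.}
For $g\in[c]$, let $j_g$ be the number of the trees $T_h$ in $F_g$, and let $f_g$ be the number of edges of $F_g$ outside these trees. By~\eqref{eq:condweight} and~\eqref{eq:count}, the sum we are estimating is
\begin{equation}\label{eq:total}
O\bigg((\rho d)^{-(c-1)}\prod_{g=1}^{c}\rho^{1-j_g}d^{-f_g}\bigg).
\end{equation}
If $f_g=0$, then either $F_g$ is one of the trees $T_h$ and $j_g=1$, or $F_g$ is a single vertex and $j_g=0$. The $g$-th factor of the product is $1$ in the first case and $\rho$ in the second.

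Suppose that $f_g\geq1$. These $f_g$ edges form a subtree $F^\circ$ of $T$, which contains $t_h$ for every $T_h$ in $F_g$. Divide the edges of $F^\circ$ according to the free copy of $\Gamma$ containing them, and divide each part into its components. Applying Lemma~\ref{lem:tree}(iii) to each of these components shows that $F^\circ$ contains more than $kf_g/r$ distinct inner vertices of free copies. None of these is one of the vertices $t_h$. Hence
\[
(k-1)f_g+1=v(F^\circ)>j_g+\frac{k}{r}f_g ,
\]
that is, $j_g-1<\kappa_0f_g$. It follows that
\[
\rho^{1-j_g}d^{-f_g}=\rho^{\kappa f_g+1-j_g}\leq\rho^{\kappa-\kappa_0}=o(1).
\]

Since $\rho d\to\infty$, the expression~\eqref{eq:total} is always $O(1)$. It is $o(1)$ unless $c=1$, $f_1=0$ and $j_1=1$. In that case $F=T_1$, so $Q=V(T_1)$ and $V(C)\cap P=V(B_1)$, which means that $C$ is one of the omitted candidates.
\end{proof}

\section{Concluding remarks}\label{sec:concluding}

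If every pair of vertices of a $k$-graph lies in at most $\lambda$ edges, then a greedy choice gives a linear subhypergraph with at least a $1/(k^2\lambda)$ proportion of the edges. Theorem~\ref{thm:main} therefore holds, with the same exponent, whenever the maximum codegree is $d^{o(1)}$. For arbitrary hypergraphs, the count~\eqref{eq:count} can fail, and our methods do not answer Problem~\ref{prob}. They do not apply to graphs either, as we need $\rho d\to\infty$, which comes from $\kappa_0\geq1$.

It would be interesting to replace the factor $d^{\eps}\log n$ in Theorem~\ref{thm:main} by a polylogarithmic one, as was done in~\cite{HJJS} for graphs and even $r$. One could also ask for the subhypergraph to be $r$-regular, in the spirit of~\cite{DHL,JSTreg}. Lemma~\ref{lem:combine} gives no control over how far the degrees exceed $r$, so this would need a different final step.

\appendix
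\section{The lower bound}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Below, $C_1,C_2,C_3$ depend only on $k$ and $r$, and $c$ is sufficiently small. Take a binomial random $k$-graph on $n$ vertices, with edge probability $p\leq C_1d/n^{k-1}$ chosen so that the expected number of edges is $4nd/k$. By Chebyshev's inequality, it has at least $2nd/k$ edges with probability at least $3/4$. The expected number of pairs of edges sharing at least two vertices is at most $n^{2k-2}p^2\leq C_1^2d^2\leq nd/(10k)$. So there are at most $nd/k$ such pairs with probability at least $9/10$.

Let $1\leq t\leq cnd^{-1/\kappa_0}$. Then $d(t/n)^{k-1}\leq d(t/n)^{\kappa_0}\leq c^{\kappa_0}$. The probability that some $t$ vertices span at least $rt/k$ edges is therefore at most
\[
\Big(\frac{\ee n}{t}\Big)^{t}\Big(C_2\,d\Big(\frac tn\Big)^{k-1}\Big)^{rt/k}\leq\Big(C_3\Big(d\Big(\frac tn\Big)^{\kappa_0}\Big)^{r/k}\Big)^{t}\leq4^{-t}.
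\]
These probabilities sum to at most $1/3$. Thus, with positive probability, both bounds in the first paragraph hold and there is no such set of vertices. Delete one edge from each pair sharing at least two vertices. The result is linear and has average degree at least $d$. As a subhypergraph with $t$ vertices and minimum degree at least $r$ has at least $rt/k$ edges, the proposition follows.
\end{proof}

\end{document}
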